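\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Full Words are not Virtually Geometric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem*{reftheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\from}{\colon\thinspace}

\begin{document}
\begin{abstract}
We give a short, elementary proof of the theorem of Cashen and Manning that virtually geometric words are exponentially rare in a free group. If a cyclic word containing every reduced three letter word were virtually geometric, then $K_{3,3}$ would embed in the sphere.
\end{abstract}

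\maketitle

\section{Introduction}
Let $\F$ be a free group of finite rank $r\geq 2$ with a chosen basis. Elements of $\F$ are identified with reduced words in this basis, and $\C\subset\F$ denotes the set of cyclically reduced words. A finite set of words is called a \emph{multiword}.

\begin{definition}
A finite collection of conjugacy classes in a free group $F$ is \emph{geometric} if it is represented by disjoint simple closed curves on the boundary of a $3$--dimensional handlebody $H$ with $\pi_1(H)=F$.
\end{definition}

It will make no difference whether $H$ is required to be orientable.

\begin{definition}
The \emph{lift} of $w\in\F$ to a finite index subgroup $F<\F$ consists of the $F$--conjugacy classes of the elements $g^{-1}w^\alpha g$, where $g$ ranges over $\F$ and $\alpha$ is the least positive exponent for which this element lies in $F$. A multiword is lifted by lifting each of its words. A word or multiword is \emph{virtually geometric} if its lift to some finite index subgroup is geometric.
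\end{definition}

Gordon and Wilton \cite{GorWil10} introduced this property in order to find surface subgroups in doubles of free groups. Manning \cite{Man10} found the first words that do not have it, and Y\"uksel \cite{Yuk26} has recently constructed further families. Cashen and Manning showed that such words are typical:

\begin{reftheorem}[\cite{CasMan15}]
In both $\F$ and $\C$, the virtually geometric words make up an exponentially small fraction of the words of length at most $l$.
\end{reftheorem}

Their proof has three substantial inputs. Cashen's description of virtual geometricity in terms of the relative JSJ decomposition \cite{Cas16} removes the finite index subgroup, once free and cyclic splittings have been excluded. A lemma of Berge \cite{Berge}, resting on a theorem of Zieschang, then obstructs geometricity. That lemma applies to Whitehead minimal words, which are generic by a theorem of Kapovich, Schupp, and Shpilrain \cite{KSS06}.

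We prove the theorem, with an explicit rate, using only covering spaces, homotopy extension, and the non-planarity of $K_{3,3}$. The precise statement is Theorem~\ref{main}, and the version for multiwords is Corollary~\ref{cor:multi}.

Here is the idea. For a virtually geometric word, the axes of its conjugates in the Cayley tree lift to disjoint lines in a planar surface, the boundary of the universal cover of a handlebody. The unknown finite index subgroup enters only through a constant bounding the size of the fibers of a map from this surface to the tree. If the word is \emph{full}, meaning that the axes run over all segments of length three, an induction makes the constant irrelevant: the lines entering a branch of the tree can be joined to each other over that branch. Six branches around an edge then give a $K_{3,3}$ in the surface.

Fullness, and the plan of obstructing virtual geometricity by subwords, come from \cite{CasMan15}, where fullness serves to exclude splittings. Planarity obstructions are also well established. Otal \cite{Ota92} related geometricity to planarity of Whitehead graphs and of the \emph{decomposition space}, obtained from $\partial\F$ by identifying the two ends of each axis. Cashen \cite{Cas16} proved that planarity of this space is equivalent to virtual geometricity. Manning \cite{Man10} followed a non-planar minor, such as $K_{3,3}$, through finite covers, assuming a regularity condition that keeps the Whitehead graphs minimal. Our induction is a version of the usual connectivity argument for spliced Whitehead graphs, see \cite{Ota92,CasMac11} and \cite[Lemma~3.1]{Man10}. The saving comes from running it directly in the surface, where neither minimality nor the decomposition space is needed. Axes and the planar boundary of a universal cover are also used together, for another purpose, in \cite[Section~15.3]{KhaVdo26}.

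\section{Full Words are Generic}\label{sec:full}
Let $\tree$ be the Cayley tree of $\F$. By the \emph{axes} of a non-trivial word $w$ we mean the axes in $\tree$ of all conjugates of $w$. If $c$ is the cyclic reduction of $w$, these are the lines labeled $\cdots ccc\cdots$. The trivial word has no axes.

\begin{definition}[\cite{CasMan15}]
A word is \emph{full} if every reduced edge path of length three in $\tree$ lies on one of its axes.
\end{definition}

In particular, $w$ is full if every reduced three letter word is a subword of $c$. The following count is of a standard kind. Set
\[q=2r-1,\qquad \lambda=(q^4-1)^{1/4},\qquad\text{so that}\quad \sqrt{q}<\lambda<q.\]
Implied constants depend only on $r$.

\begin{lemma}\label{lem:count}
The number of words of length at most $l$ that are not full is $O(\lambda^l)$.
\end{lemma}
\begin{proof}
Let $u$ be a reduced three letter word, and let $N_n$ count the reduced words of length $n$ that do not contain $u$. A nonempty reduced word has $q^4$ reduced extensions by four letters. At least one of them ends in $u$, since the letter placed before $u$ has to avoid at most two of the $2r\geq 4$ letters. Hence $N_{n+4}\leq\lambda^4N_n$ for $n\geq 1$, and $N_n=O(\lambda^n)$.

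A word of length $n$ that is not full has the form $gcg^{-1}$, where $g$ has some length $k$, and $c$ has length $n-2k$ and omits one of the finitely many words $u$. As $q<\lambda^2$, the number of such words is $O\big(\sum_{k\geq 0}q^k\lambda^{n-2k}\big)=O(\lambda^n)$. Now sum over $n\leq l$.
\end{proof}

\section{Axes in a Planar Surface}\label{sec:surface}

\begin{lemma}\label{lem:surface}
If $w\neq 1$ is virtually geometric, then there are a surface $S$ and a continuous map $p\from S\to\tree$ with the following properties.
\begin{enumerate}
\item\label{planar} Every compact subset of $S$ embeds in the $2$--sphere.
\item\label{lifts} There are pairwise disjoint lines $\tilde L\subset S$, one for each axis $L$ of $w$, such that $p$ maps $\tilde L$ homeomorphically onto $L$.
\item\label{fibers} There is an integer $K$ such that, for every vertex $v$, any two points of $p^{-1}(v)$ are joined by a path whose image in $\tree$ stays within distance $K$ of $v$.
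\end{enumerate}
\end{lemma}
\begin{proof}
Take a finite index subgroup $F<\F$, a handlebody $H$ with $\pi_1(H)=F$, and an embedded multicurve $\gamma\subset\partial H$ representing the lift of $w$. Choose a map from $H$ to the finite graph $F\backslash\tree$ inducing the identity of $F$. An essential loop in a graph is homotopic to an immersed loop, so by homotopy extension we may assume that the restriction of this map to $\gamma$ is locally injective. Lift the map to an $F$--equivariant map $\tilde H\to\tree$ of universal covers, and let $p$ be its restriction to $S=\partial\tilde H$.

\eqref{planar} The space $\tilde H$ is made of $3$--balls glued along disks in the pattern of a tree. The union of the balls in a finite subtree is a ball, and every compact subset of $S$ lies in the boundary of such a union.

\eqref{lifts} Each $L$ is the axis of an element $h=g^{-1}w^\alpha g\in F$ whose conjugacy class is represented by a component of $\gamma$. So some component $\tilde L$ of the preimage of $\gamma$ in $S$ is a line translated by $h$. A locally injective path in a tree is embedded. Therefore $p$ maps $\tilde L$ homeomorphically onto an $h$--invariant line, which must be $L$. Distinct axes give distinct, hence disjoint, components of the preimage of $\gamma$.

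\eqref{fibers} The surface $S$ is connected, because $\partial H$ is connected and $\pi_1(\partial H)\to\pi_1(H)$ is onto. The fiber $p^{-1}(v)$ is compact, because $p$ is equivariant and $F$ acts cocompactly on $S$ and properly on $\tree$. Thus the fiber lies in a compact, path connected subset of $S$, which has bounded image in $\tree$. There are finitely many $F$--orbits of vertices, so one bound serves for all $v$.
\end{proof}

For a vertex $v$, let $P_v$ be the set of points of $p^{-1}(v)$ that lie on the lines $\tilde L$.

\begin{definition}
A \emph{branch} is a component $U$ of the complement of an open edge of $\tree$. Its \emph{root} is the endpoint of that edge lying in $U$. The \emph{depth} of a vertex of $U$ is its distance from the root, and its \emph{children} are its $2r-1$ neighbors in $U$ of greater depth.
\end{definition}

\begin{lemma}\label{lem:branch}
In the setting of Lemma~\ref{lem:surface}, suppose $w$ is full. If $v$ is a vertex of a branch $U$, then $P_v$ lies in a single path component of $p^{-1}(U)$.
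\end{lemma}
\begin{proof}
If $v$ has depth at least $K$, then the ball of radius $K$ about $v$ lies in $U$, and property~\eqref{fibers} applies. We continue by downward induction on depth, so assume that for each child $x$ of $v$ the set $P_x$ lies in a single path component of $p^{-1}(U)$.

If $x$ and $y$ are children of $v$, then by fullness the segment $[x,y]\subset U$ lies on an axis $L$, and the part of $\tilde L$ over $[x,y]$ joins $P_x$ to $P_y$. So all the children give the same component. Every axis through $v$ passes through a child of $v$, so every point of $P_v$ belongs to this component as well.
\end{proof}

\section{Rarity of Virtual Geometricity}\label{sec:rare}

\begin{proposition}\label{prop:full}
A full word is not virtually geometric.
\end{proposition}
\begin{proof}
Suppose $w$ is both, and take $p\from S\to\tree$ from Lemma~\ref{lem:surface}. Choose an edge $[x,y]$ of $\tree$, three neighbors $x_1,x_2,x_3\neq y$ of $x$, and three neighbors $y_1,y_2,y_3\neq x$ of $y$. These six vertices are the roots of six disjoint branches pointing away from $[x,y]$.

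Each segment $[x_i,y_j]$ has length three, so it lies on an axis $L_{ij}$. No line contains two of these nine segments, so the nine axes are distinct. By property~\eqref{lifts}, the arcs $A_{ij}\subset\tilde L_{ij}$ lying over the segments $[x_i,y_j]$ are pairwise disjoint. Their interiors miss the preimages of the six branches.

For each of the six branches $U$, three of the arcs end over the root of $U$. By Lemma~\ref{lem:branch}, their three endpoints there lie in one path component of $p^{-1}(U)$. In that component, join two of them by an embedded arc, and run an embedded arc from the third until it first meets the former. This gives a tripod, possibly with a leg of length zero. The six tripods are disjoint, since they lie over disjoint branches. Together with the arcs $A_{ij}$ they form an embedded $K_{3,3}$ in $S$, contradicting property~\eqref{planar}.
\end{proof}

\begin{theorem}\label{main}
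For $B=\F$ or $B=\C$, write $\mathrm{VG}(l)$ for the proportion of virtually geometric words among the words of $B$ of length at most $l$. There is $b\in\mathbb{R}$ such that for all $l\geq 2$,
\[\mathrm{VG}(l)\leq\exp(b-al),\qquad\text{where}\quad a=-\tfrac14\ln\big(1-(2r-1)^{-4}\big)>0.\]
\end{theorem}
\begin{proof}
Every reduced word of length $l-1$ extends to a cyclically reduced word of length $l$, as the last letter has to avoid at most two values. So $B$ has at least $q^{l-1}$ words of length at most $l$. By Proposition~\ref{prop:full} and Lemma~\ref{lem:count}, only $O(\lambda^l)$ words of length at most $l$ are virtually geometric. Hence $\mathrm{VG}(l)=O\big((\lambda/q)^l\big)$, and $\lambda/q=e^{-a}$.
\end{proof}

Each word of a virtually geometric multiword is virtually geometric, as one sees by discarding curves. Applying Theorem~\ref{main} to the first word chosen gives the next corollary. It covers the few relators model, where $k$ is constant, and the density model, where $k=\lfloor(2r-1)^{dl}\rfloor$.

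\begin{corollary}\label{cor:multi}
Choose $k=k(l)\geq 1$ words, each uniformly from the words of $B$ of length at most $l$. The resulting multiword is virtually geometric with probability at most $\exp(b-al)$.
\end{corollary}

The same argument yields a criterion for words that need not be full. Up to multiple edges, the \emph{Whitehead graph} of $w$ has as vertices the $2r$ neighbors of a vertex $v$ of $\tree$, two of them being adjacent when an axis of $w$ contains both. Its isomorphism type does not depend on $v$.

\begin{corollary}\label{cor:criterion}
A word whose Whitehead graph is connected, non-planar, and without cut vertices is not virtually geometric.
\end{corollary}
\begin{proof}
Suppose it is. The children of a vertex in a branch span a copy of the Whitehead graph with one vertex deleted. This graph is connected, which is all that the proof of Lemma~\ref{lem:branch} requires of fullness. For each pair $x,y$ of neighbors of $v$ that are adjacent in the Whitehead graph, take an arc over $[x,y]$ in one of the lines $\tilde L$. These arcs are disjoint. Over each of the $2r$ branches pointing away from $v$, join their endpoints by a finite tree. The result is a finite graph in $S$, so it is planar. Contracting the trees shows that the Whitehead graph is planar, a contradiction.
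\end{proof}

This includes Manning's criterion \cite[Theorem~4.1]{Man10}, in which the Whitehead graph is assumed to be non-planar, $k$--regular, and $k$--edge-connected.

\end{document}
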